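\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\z}{\mathbf z}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\les}{\lessapprox}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\ }

\begin{document}

\title[Local smoothing for the Grushin operator]{On local smoothing for the wave equation associated to the Grushin operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study space-time $L^p$ estimates for the wave propagator of the Grushin operator on $\R^{n_1+n_2}$. On the Grushin plane we solve the local smoothing problem for all $2\le p<\infty$, up to endpoints: the loss is $\max\{0,\frac12-\frac4{3p}\}$ derivatives. In every other dimension we find the sharp loss for $p$ above an explicit threshold. For $n_1=1$ the gain is $\frac1{3p}$ in place of the Euclidean $\frac1p$, and for $n_1=2$ the Euclidean gain holds exactly when $p\ge4$. We apply the results to pseudo-multipliers with no regularity in the space variable.
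\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Local smoothing}
Throughout, $2\le p<\infty$ and $\alpha=\frac12-\frac1p$. At a fixed time $t\neq0$, the propagator $e^{it\sqrt{-\Delta}}$ loses $(d-1)\alpha$ derivatives on $L^p(\R^d)$ (see \cite{SSS}). Sogge \cite{So} conjectured that an average in time recovers almost $1/p$ derivatives, in the sense that
\begin{equation}\label{eq:sogge}
\|e^{it\sqrt{-\Delta}}(I-\Delta)^{-\beta/2}f\|_{L^p(\R^d\times[0,1])}\lesssim\|f\|_p
\quad\text{for }\beta>\max\{0,(d-1)\alpha-\tfrac1p\}.
\end{equation}
Wolff \cite{Wo} obtained the first sharp results. Bourgain--Demeter \cite{BD1} proved \eqref{eq:sogge} for $p\ge2+\frac4{d-1}$, and Guth--Wang--Zhang \cite{GWZ} proved it for $d=2$ and all $p$. These two theorems were extended to compact Riemannian manifolds in \cite{BHS} and \cite{GLMX} respectively; see also \cite{GHLW}. A proof of \eqref{eq:sogge} in all dimensions has recently been announced \cite{OAI}. We do not use it.

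\subsection{The Grushin wave equation}
Let $n_1,n_2\ge1$ and $d=n_1+n_2$, and consider the Grushin operator
$$G=-\Delta_{x'}-|x'|^2\Delta_{x''},\qquad x=(x',x'')\in\R^{n_1}\times\R^{n_2}.$$
Sharp spectral multiplier theorems for $G$ can be found in \cite{MS,MM,Ni}. Less is known about the propagator $V(t)=e^{it\sqrt G}$. Fixed-time $L^p$ estimates were obtained by Meyer \cite{Me}, for $n_1=n_2=1$ and data supported in a strip, and by Jotsaroop--Thangavelu \cite{JT}, for $n_2=1$.

The space-time results closest to ours concern related operators. Schippa \cite{Sc} studied local smoothing for the Hermite wave equation. M\"uller--Niedorf--Seeger--Stovall \cite{MNSS} proved a sharp $L^p_xL^2_t$ estimate on the Heisenberg group for large $p$, and conjectured that it can be strengthened to an $L^p_{x,t}$ estimate. We know of no earlier sharp local smoothing estimate for a Grushin operator.

We ask for which $\beta$ one has
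\begin{equation}\label{eq:LS}
\|e^{it\sqrt G}(I+G)^{-\beta/2}f\|_{L^p(\R^d\times[0,1])}\lesssim\|f\|_{L^p(\R^d)}.
\end{equation}
Define
\begin{equation}\label{eq:beta}
\beta_p=\max\Big\{0,\ (d-1)\alpha-\frac1p,\ \Big(n_2+\frac{n_1-1}3\Big)\alpha-\frac1{3p}\Big\}.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $2\le p<\infty$.
\begin{enumerate}
\item Estimate \eqref{eq:LS} holds for every $\beta>\beta_p$ in each of these cases:
\begin{enumerate}
\item $n_1=n_2=1$, and $p$ is arbitrary;
\item $n_1=1$ and $p\ge2+\frac4{3n_2}$;
\item $n_1=2$ and $p\ge4$;
\item $n_1\ge3$ and $p\ge2+\frac4{n_1-1}$.
\end{enumerate}
\item For all $n_1,n_2$ and $p$, estimate \eqref{eq:LS} fails if $\beta<\beta_p$.
\end{enumerate}
\end{thm}

\begin{rem}
On the Grushin plane $\beta_p=\max\{0,\frac12-\frac4{3p}\}$. So the critical exponent is $8/3$, whereas it is $4$ on every compact Riemannian surface.

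The third entry in \eqref{eq:beta} exceeds the second exactly when $(n_1-1)\alpha<1/p$. Hence the Euclidean gain never holds if $n_1=1$, and it requires $p\ge\frac{2n_1}{n_1-1}$ if $n_1\ge2$. In particular, (c) is the exact range of the Euclidean gain for $n_1=2$ and every $n_2$.

We do not treat the endpoint $\beta=\beta_p$. For $d\ge3$ we do not determine the loss below the thresholds in (b)--(d).
\end{rem}

\subsection{Grushin pseudo-multipliers}
Bagchi and Garg \cite{BG} defined pseudo-multipliers $m(x,\sqrt G)$ through the spectral resolution of $G$, and proved $L^2$-boundedness for symbols that are smooth in $x$. Such operators are superpositions of the $V(t)$ with coefficients depending on $x$. Theorem \ref{thm:main} therefore gives $L^p$ bounds that need no regularity in $x$.

\begin{cor}\label{cor:pseudo}
Let $n_1,n_2,p$ be as in Theorem \ref{thm:main} (1).
\begin{enumerate}
\item Let $0\le\rho\le1$ and $\sigma<-(1-\rho)(\beta_p+\frac12)$. If $m$ is measurable on $\R^d\times[0,\infty)$ and $|\partial_\eta^lm(x,\eta)|\lesssim_l(1+\eta)^{\sigma-\rho l}$ for all $l\ge0$, then $m(x,\sqrt G)$ is bounded on $L^p(\R^d)$.
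\item The operator $f\mapsto\sup_{0\le t\le1}|e^{it\sqrt G}(I+G)^{-\beta/2}f|$ is bounded on $L^p(\R^d)$ if $\beta>\beta_p+\frac1p$, and unbounded if $\beta<\beta_p+\frac1p$.
\end{enumerate}
\end{cor}

\subsection{Methodology of the proof}
Two features separate $G$ from an elliptic operator.

First, the light cone loses $n_2$ of its principal curvatures on $\{x'=0\}$. When $n_1\ge2$ some curvature survives, and we use Theorem \ref{thm:FIO} on Fourier integral operators with degenerate cones. Its first part is a variant of \cite{BHS}, proved by the iteration of Pramanik--Seeger \cite{PS}. Its second part is an $L^4$ estimate that needs only one nonvanishing curvature. That proof uses the two-scale quantities of \cite{GWZ}, and alternates between two kinds of steps as in \cite{GWZ,GLMX}. When $n_1=1$ no curvature survives. We then take $x'$ as the evolution variable and observe that $(x')^3$ behaves like a Euclidean time. This is the source of the gain $\frac1{3p}$.

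Second, a wave of frequency $\la$ may oscillate about $\{x'=0\}$ up to $\la$ times in unit time, so no single parametrix describes it. As in \cite{MuSe}, we decompose the joint spectrum of $G$ and $D''=-i\nabla_{x''}$. The operator $\cN=G|D''|^{-1}$ generates a periodic group. Along the orbits of this group and of the $x''$-translations, $V(t)$ acts as a constant coefficient wave propagator. We transfer local smoothing from that propagator in the manner of Coifman--Weiss \cite{CW}. To pass between the two flows we use norms that are invariant under Fourier integral operators. Such norms go back to \cite{Sm,HPR}, and were applied to local smoothing in \cite{Ro}.

\subsection{Organisation of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} collects the norms and the known results that we use.
\item Section \ref{sec:FIO} treats Fourier integral operators with degenerate cones.
\item Sections \ref{sec:short} and \ref{sec:long} contain the short time and long time estimates for $V(t)$.
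\item The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:suff} and \ref{sec:nec}, and Corollary \ref{cor:pseudo} in Section \ref{sec:app}.
\end{itemize}

\subsection{Notations and parameters}
\begin{itemize}
\item $\la\gtrsim1$ is a frequency. We write $A\les B$ if $A\le C_\eps\la^\eps B$ for every $\eps>0$.
\item A function or an operator is \emph{negligible} if its $L^2$ norm is $O(\la^{-M})$ for every $M$. Our functions and their derivatives have polynomial bounds in $\la$. By interpolation, negligible terms are therefore also $O(\la^{-M})$ in $L^p$, and after restriction to $x'=0$.
\item $\ell(x',\xi)=|\xi'|^2+|x'|^2|\xi''|^2$ is the symbol of $G$.
\item $\chi$ and $\chi_1$ are real functions in $C_c^\infty((0,\infty))$.
\item $\gamma_p=\max\{n_2\alpha/2,\ n_2\alpha-1/p\}$.
\end{itemize}

\section{Preliminaries and basic results}\label{sec:prelim}

\subsection{Fourier integral operators}
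\begin{defn}\label{def:FIO}
An \emph{FIO at frequency $\la$} is an operator
$$Tg(x,t)=T_tg(x)=\int_{\R^d}e^{i\phi(x,t,\xi)}a(x,t,\xi/\la)\widehat g(\xi)\,d\xi,\qquad(x,t)\in\R^d\times\R,$$
with the following properties. The amplitude $a$ is supported where $|t|\lesssim1$ and $|\xi|\sim1$. The phase $\phi$ is real and homogeneous of degree one in $\xi$. On a neighbourhood of fixed size of $\operatorname{supp}a$, the functions $a$ and $\phi-x\cdot\xi$ are bounded with all their derivatives, and $|\det\partial_x\partial_\xi\phi|\gtrsim1$.

Locally $\partial_t\phi=P(x,t,\partial_x\phi)$, with $P$ homogeneous of degree one in the last variable. We say that $T$ has \emph{rank at least $k$} if, on that neighbourhood, the Hessian of $P$ in the last variable has at least $k$ eigenvalues of modulus $\gtrsim1$.
\end{defn}

Both $\phi$ and $a$ may depend on $\la$ and on other parameters, provided the bounds are uniform. The operators $T_t$ are uniformly bounded on $L^2$.

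\subsection{Wave packets}
We equip $\R^d\times S^{d-1}$ with the measure $\la^{(d-1)/2}dx\,d\omega$ and the quasi-distance
$$\varrho((x,\omega),(y,\nu))=|x-y|+|\omega-\nu|+|\omega\cdot(x-y)|^{1/2}.$$
The projection to $\R^d$ of a ball of radius $s\le1$ has measure $\sim s^{d+1}$.

Fix $\psi\in C_c^\infty((0,\infty))$, equal to one on an interval that contains all the values of $|\xi|/\la$ occurring below, and a bump function $h$ equal to one near $0$. For $\z=(x,\omega)$ put
$$\widehat{\varphi_\z}(\xi)=c_\la e^{-ix\cdot\xi}\,\psi(|\xi|/\la)\,h\big(\la^{1/2}\big|\xi/|\xi|-\omega\big|\big),\qquad Wg(\z)=\langle g,\varphi_\z\rangle,$$
where $c_\la\sim1$ is chosen so that $W^*W=\psi(|D|/\la)^2$. We have $\|\varphi_\z\|_1\lesssim1$, and $\varphi_\z$ decays rapidly away from the projection of the ball of radius $\la^{-1/2}$ about $\z$. Define
$$\|g\|_{X_p}=\|Wg\|_{L^p},\qquad\|g\|_\E^4=\sum_{\la^{-1/2}\le s\le1}\ \sum_Bs^{-(d+1)}\|Wg\|_{L^2(B)}^4.$$
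Here $s$ is dyadic, and $B$ runs over a boundedly overlapping cover by balls of radius $s$.

Let $T$ be an FIO whose amplitude has small support, and let $\kappa$ be the contact transformation induced by $(\partial_\xi\phi,\xi)\mapsto(x,\partial_x\phi)$ at time $t$. Then $\kappa$ is bi-Lipschitz for $\varrho$, and for every $M$
\begin{equation}\label{eq:offdiag}
|\langle T_t\varphi_\z,\varphi_{\z'}\rangle|\lesssim_M\la^{(d+1)/2}\big(1+\la^{1/2}\varrho(\z',\kappa\z)\big)^{-M},
\end{equation}
with rapid decay when $\z$ is away from the domain of $\kappa$; see \cite{Sm} and \cite[Section 5]{HPR}.

\begin{lem}\label{lem:norms}
\begin{enumerate}
\item For every FIO, $\|T_tg\|_{X_p}\lesssim\|g\|_{X_p}$ and $\|T_tg\|_\E\lesssim\|g\|_\E$.
\item Let $A$ have norm $O(1)$ on $L^2$, and let $J\ge1$. Suppose that for each ball $B$ of radius $s\in[\la^{-1/2},1]$ there is a set $E_B$ with $|E_B|\le Js^{d+1}$ such that $\|A^*\varphi_\z\|_{L^1(\R^d\setminus E_B)}=O(\la^{-\infty})$ for $\z\in B$. Then $\|Ag\|_\E\les J^{1/4}\|g\|_4$.
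\item $\|g\|_{X_p}\lesssim\|g\|_p$ and $\|g\|_\E\les\|g\|_4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $WT_tg=(WT_tW^*)Wg$. Since $T_t$ moves points by a bounded distance, a partition of unity reduces us to small supports. For $X_p$, apply Schur's test to \eqref{eq:offdiag}. For $\E$, \eqref{eq:offdiag} shows that $1_{B'}WT_tW^*1_B$ has norm $O((1+\varrho(B',\kappa B)/s)^{-M})$ on $L^2$. Apply Schur's test to this matrix.

(2) The map $g\mapsto(WAg|_B)_B$ is bounded from $L^2$ to $\ell^2(L^2)$. Splitting $g$ on $E_B$ and its complement, we see that its norm from $L^\infty$ to $\ell^\infty(L^2)$ is $O((Js^{d+1})^{1/2})$. Interpolate, and sum over $s$.

(3) The map $W$ is bounded on $L^2$ and on $L^\infty$. The second claim is (2) with $A=I$.
\end{proof}

\subsection{Decoupling and wave envelope estimates}\label{subsec:model}
Let $U\subset\R^{d+1}$ be a box centred at the origin, possibly lying in a proper subspace. Put
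$$\|v\|_U^4=\int\big(\operatorname{avg}_{Y+U}|v|^2\big)^2\,dY.$$
Then $\|v\|_U\le\|v\|_4=\|v\|_{\{0\}}$. If $|U|>0$, then $\|v\|_U^4\sim\sum|U|^{-1}\|v\|_{L^2(U')}^4$, the sum being over a tiling by translates $U'$ of $U$. Let $U^*$ be the dual box. We use four elementary facts.
\begin{itemize}
\item[(N1)] If $U\subset CU'$, then $\|v\|_{U'}^4\lesssim\|v\|_U^4\lesssim\frac{|U'|}{|U|}\|v\|_{U'}^4$.
\item[(N2)] If $\widehat v$ is supported in $CR^*$ for a box $R$, then $\|v\|_U\lesssim\|v\|_{U+R}$.
\item[(N3)] $\|v\|_U^4\lesssim\int_{U^*}\big|\widehat{|v|^2}\big|^2$ and $\int_{CU^*}|\widehat{v_1\overline{v_2}}|^2\lesssim\|v_1\|_U^2\|v_2\|_U^2$.
\item[(N4)] Let $v_j=b_j(D)v_j$ for $1\le j\le J$, where the $b_j$ have boundedly overlapping supports and kernels of bounded total mass. Then $\|\sum v_j\|_p\lesssim J^{2\alpha}(\sum\|v_j\|_p^p)^{1/p}$ and $\|\sum v_j\|_U^4\lesssim J^2\sum\|v_j\|_U^4$.
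\end{itemize}
Fact (N1) follows from the tiling formula, and (N2) and (N3) by convolving with a Schwartz function adapted to the box. Fact (N4), called flat decoupling, follows by interpolating the map $(v_j)\mapsto\sum b_j(D)v_j$ between the outer exponents $2$ and $\infty$.

Let $n=d-1$ and write $Y=(\bar Y,Y_d,Y_{d+1})\in\R^n\times\R\times\R$. Let $q$ be a quadratic form on $\R^n$ with eigenvalues $1\gtrsim|q_1|\ge\dots\ge|q_n|$. Consider the cone
$$\mathcal C_q=\{\Xi_d\,(H,1,q(H)):\Xi_d\sim1,\ H\in\R^n,\ |H|\lesssim1\}.$$
Let $K$ be a power of $4$. To a dyadic subcube $\tau$ of the unit cube, with centre $H$ and side $\sigma$, we attach the box
$$U_\tau=\big\{|Y_{d+1}|\le K,\ |\bar Y+Y_{d+1}\nabla q(H)|\le K\sigma,\ |Y_d+\bar Y\cdot H+Y_{d+1}q(H)|\le K\sigma^2\big\}.$$
We call $v=\sum v_\tau$ a \emph{$K$-decomposition} if $\tau$ runs over the cubes of side $K^{-1/2}$, and $\widehat{v_\tau}$ is supported within $O(1/K)$ of the part of $\mathcal C_q$ where $H\in C\tau$. For a larger dyadic cube $\tau$, we let $v_\tau$ be the sum of the pieces that it contains.

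\begin{thm}\label{thm:known}
Suppose $|q_n|\sim1$, and let $v=\sum v_\tau$ be a $K$-decomposition.
\begin{enumerate}
\item \textup{(Bourgain--Demeter)} Summing over the cubes of side $K^{-1/2}$,
$$\|v\|_p\lesssim_\eps K^{\max\{n\alpha/2,\,n\alpha-1/p\}+\eps}\Big(\sum_\tau\|v_\tau\|_p^p\Big)^{1/p}.$$
\item \textup{(Guth--Wang--Zhang)} If $n=1$, then $\|v\|_4^4\lesssim_\eps K^\eps\sum_\tau\|v_\tau\|_{U_\tau}^4$, the sum being over all dyadic $\tau$ of side at least $K^{-1/2}$.
\end{enumerate}
\end{thm}

Part (1) holds for every signature; see \cite{BD1,BD2} and \cite{BHS}. Part (2) is \cite[Theorem 1.3]{GWZ}. In that paper the term for $\tau$ contains the square function of the smooth projections of $v$ to the sectors of aperture $K^{-1/2}$ in $\tau$. These projections involve only $O(1)$ of the $v_{\tau'}$ with $\tau'$ of the same side as $\tau$, and their kernels are concentrated in $CU_\tau$. So Bessel's inequality gives the form stated here.

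\subsection{Parametrices for the Grushin operator}
After a Fourier transform in $x''$, the operator $G$ becomes $-\Delta_{x'}+|\xi''|^2|x'|^2$, whose eigenvalues are $(2j+n_1)|\xi''|$. Hence $\cN=G|D''|^{-1}$ has integer spectrum and commutes with $D''$. The group $\mathcal U(\theta)=e^{i\theta\cN}$ is $2\pi$-periodic, and
\begin{equation}\label{eq:Omega}
V(t)=e^{it\Omega(\cN,D'')},\qquad\Omega(k,\xi'')=(k|\xi''|)^{1/2}.
\end{equation}
By a \emph{cut-off} we mean an operator $B=b(x',D/\la)$ with $b\in C_c^\infty(\R^{n_1}\times\R^d)$. We also put
$$\Pi=\Pi_\la=\chi(\sqrt G/\la)\,\chi_1(|D''|/\la).$$

\begin{lem}\label{lem:param}
Fix a cut-off $B$. There is $c>0$ such that the following hold modulo negligible operators.
\begin{enumerate}
\item For $|t|\le c$, the operator $V(t)\chi(\sqrt G/\la)B$ is an FIO with $\phi|_{t=0}=x\cdot\xi$ and $P=\ell^{1/2}$. Its amplitude is supported where $|x'|\lesssim1$ and $\ell\sim1$, and equals $(2\pi)^{-d}\chi(\ell^{1/2})b+O(|t|+\la^{-1})$. The same holds, uniformly in $|a|\ge1$, for $G_a=-\Delta_{x'}-|a|^{-2}|a+x'|^2\Delta_{x''}$ and its symbol.
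\item $\Pi=B_1\Pi=\Pi B_1$ for a cut-off $B_1$ with symbol supported where $\ell\sim1$ and $|\xi''|\sim1$. For $|\theta|\le c$, the operator $\mathcal U(\theta)\Pi$ is an FIO with time variable $\theta$ and $P=\ell/|\xi''|$.
\end{enumerate}
\end{lem}

\begin{proof}
After a Fourier transform in $x''$, the operator $\la^{-2}G$ is a semiclassical Schr\"odinger operator on $\R^{n_1}$, depending smoothly on the bounded parameter $\xi''/\la$. For $F\in C_c^\infty$, the functional calculus \cite[Chapter 8]{DS} shows that $F(\la^{-2}G)B$ is pseudo-differential with principal symbol $F(\ell)b$. On the spectral supports in question, $\sqrt G/\la$ and $\cN/\la$ have the form $F(\la^{-2}G)$, with $F$ depending smoothly on the parameter. The WKB construction \cite[Chapter 10]{Zw} gives the FIOs. Their phases are homogeneous because $P$ is. Finally, the set $\{\ell\sim1,\ |\xi''|\sim1\}$ is compact in $(x',\xi)$, which gives $B_1$.
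\end{proof}

\section{Fourier integral operators with degenerate cones}\label{sec:FIO}

In this section $d\ge2$ is arbitrary and $n=d-1$.

\begin{thm}\label{thm:FIO}
Let $T$ be an FIO at frequency $\la$, of rank at least $k\ge1$. Then
\begin{enumerate}
\item $\|Tg\|_{L^p(\R^{d+1})}\les\la^{(d-1)\alpha-\min\{k\alpha/2,\,1/p\}}\|g\|_{X_p}$;
\item $\|Tg\|_{L^4(\R^{d+1})}\les\la^{(d-2)/4}\|g\|_\E$.
\end{enumerate}
\end{thm}

Part (1) with $k=d-1$ is essentially \cite{BHS}, and part (2) with $d=2$ is essentially \cite{GLMX}. The rank need not be constant, which matters for $G$. We first treat constant coefficients.

\begin{lem}\label{lem:model}
Let $v=\sum v_\tau$ be a $K$-decomposition. The sums below are as in Theorem \ref{thm:known}.
\begin{enumerate}
\item If $q_k\ne0$, then $\|v\|_p\lesssim_\eps|q_k|^{-C}K^{n\alpha-\min\{k\alpha/2,1/p\}+\eps}(\sum\|v_\tau\|_p^p)^{1/p}$.
\item If $|q_1|\sim1$ and $|q_j|\le1/K$ for $j\ge2$, then $\|v\|_4^4\lesssim_\eps K^{n-1+\eps}\sum\|v_\tau\|_{U_\tau}^4$.
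\end{enumerate}
\end{lem}

\begin{proof}
We use orthonormal coordinates in which $q$ is diagonal.

(1) Group the cubes according to the last $n-k$ coordinates of their centres, at scale $K^{-1/2}$. By (N4), separating the groups costs $K^{(n-k)\alpha}$. Within a group, $\sum_{j>k}q_j\Xi_j^2/\Xi_d$ is a linear function of $\Xi=\Xi_d(H,1)$ up to $O(1/K)$, and a linear change of variables removes it. Fix $Y_{k+1},\dots,Y_n$, dilate $\Xi_j$ by $|q_j|^{1/2}$ for $j\le k$, and apply Theorem \ref{thm:known} (1) in dimension $k$. Each resulting piece contains $O(|q_k|^{-C})$ cubes.

(2) We may replace $q$ by $q_1H_1^2$, since this moves the cone by $O(1/K)$ and changes the $U_\tau$ into comparable boxes. Apply Theorem \ref{thm:known} (2) for fixed $Y_2,\dots,Y_n$, and integrate:
$$\|v\|_4^4\lesssim K^\eps\sum_\sigma\sum_{|I|=\sigma}\|v_I\|_{U_I}^4.$$
Here $v_I$ is the sum of the $O(\sigma^{1-n})$ functions $v_\tau$ of side $\sigma$ whose centre has first coordinate in the interval $I$. The box $U_I$ is comparable to the section $Y_2=\dots=Y_n=0$ of each such $U_\tau$. By (N4),
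$$\|v_I\|_{U_I}^4\lesssim\sigma^{-2(n-1)}\sum_\tau\|v_\tau\|_{U_I}^4.$$
The function $\widehat{v_\tau}$ is supported in $CR^*$, where $R=(K\sigma^2)^{-1}U_\tau$. So (N2) and (N1) give
$$\|v_\tau\|_{U_I}^4\lesssim\|v_\tau\|_{U_I+R}^4\lesssim(K\sigma^2)^{n-1}\|v_\tau\|_{U_\tau}^4.$$
The product of the two losses is $K^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FIO}]
Write $z=(x,t)$. By a partition of unity and a rotation, we may assume that $a$ has small support, on which $\xi=\xi_d(\eta,1)$ with $\xi_d\sim1$ and $|\eta|$ small. Wave packets far from this support give rapidly decaying contributions, so we may assume that $g$ is made of packets from a bounded set. Then $\|g\|_2$ is at most $\la^C$ times either norm on the right, and negligible errors can be omitted.

\step{Step 1: Adapted coordinates.}
Take a smooth partition of unity in $\eta$ subordinate to the doubles of the dyadic cubes $\tau_0$ of side $\sim\la^{-1/2}$, and let $g_{\tau_0}$ be the corresponding pieces of $g$. For a larger dyadic cube put $g_\tau=\sum_{\tau_0\subset\tau}g_{\tau_0}$. If $\tau$ has centre $\eta_\tau$ and side $s$, the \emph{$\tau$-coordinates} of $z$ are $(\bar y,y_d,t)$, where
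$$\bar y=\partial_\eta\phi(z,(\eta_\tau,1)),\qquad y_d=\phi(z,(\eta_\tau,1)).$$
They are uniformly smooth coordinates, because $|\det\partial_x\partial_\xi\phi|\gtrsim1$. For $r\le1$ with $\mu:=\la rs^2\ge1$, put
$$Q(r,s)=\{|\bar y|\le rs,\ |y_d|\le rs^2,\ |t|\le r\},\qquad\M(r,s)=\sum_{\tau\text{ of side }s}\|Tg_\tau\|_{Q(r,s)}^4,$$
where each norm is computed in $\tau$-coordinates. We claim that
\begin{equation}\label{eq:terminal}
\M(1,s)\les\|g\|_\E^4.
\end{equation}
Let $Q$ be a translate of $Q(1,s)$ in $y$. By homogeneity, the points $(\partial_\xi\phi(z,\omega),\omega)$, with $z\in Q$ and $\omega$ a direction over $C\tau$, lie in a ball $B_{\tau,Q}$ of radius $O(s)$. These balls overlap boundedly as $\tau$ varies and $Q$ runs over a tiling. Integration by parts in $\xi$ shows that packets outside $\la^\eps B_{\tau,Q}$ contribute negligibly to $Tg_\tau$ on $Q$. Hence $\|Tg_\tau\|_{L^2(Q)}\lesssim\|Wg\|_{L^2(\la^\eps B_{\tau,Q})}$, and \eqref{eq:terminal} follows.

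\step{Step 2: Freezing the coefficients.}
Fix a small $\delta>0$, and let $L\sim\la^\delta$ be a power of $4$. Suppose $r,s\le L^{-10}$. In $\tau$-coordinates,
$$\phi(z,(\eta_\tau+h,1))=y_d+\bar y\cdot h+\Psi(y,t,h),$$
where $\Psi$ is smooth and vanishes to second order at $h=0$. Given $z_0=(y_0,t_0)$, rescale by
$$(y,t)=(y_0,t_0)+(rs\bar Y,rs^2Y_d,rY_{d+1}),\qquad\eta=\eta_\tau+sH,\qquad\Xi=rs^2\xi_d(H,1).$$
Then $\Xi_d\sim\mu$, and Taylor's formula gives
\begin{equation}\label{eq:freeze}
\phi(z,\xi)-\phi(z_0,\xi)=\Xi_d\big[Y_d+\bar Y\cdot H+Y_{d+1}q(H)+\mathcal R(Y,H)\big],
\end{equation}
where $q$ is the quadratic part of $\partial_t\Psi(y_0,t_0,\cdot)$. We have $\mathcal R=O(s|Y|+r|Y|^2)$, $\partial_Y\mathcal R=O(s+r|Y|)$, and $\partial_Y^j\mathcal R=O(r^{j-1})$ for $j\ge2$. The same bounds hold for the $H$-derivatives. Thus
\begin{equation}\label{eq:R}
|\partial_Y^j\partial_H^i\mathcal R|\lesssim L^{-3-2j}\qquad\text{for }|Y|\lesssim L^2.
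\end{equation}
At fixed $y$, the derivative $\partial_t\Psi$ equals $P(z,\partial_x\phi)$ minus the linearisation of $P(z,\cdot)$ at $\partial_x\phi(z,(\eta_\tau,1))$. So the rank hypothesis gives $|q_k|\gtrsim1$.

Take a partition of unity $\{\vartheta\}$ adapted to the translates of $Q(L^2r,s)$. For one $\vartheta$, centred at $z_0$, and for $\tau'\subset\tau$, let $v_{\tau'}$ be $\vartheta Tg_{\tau'}$ as a function of $Y$, and put $v=v_\tau$. We identify $\tau'$ with its image in the $H$-variable, of side $\sigma$. Let $K\le L$. Two facts follow from \eqref{eq:freeze} and \eqref{eq:R}.
\begin{itemize}
\item[(F1)] If $\sigma\ge1/K$, the translates of $Q(Kr,s\sigma)$ in $\tau'$-coordinates that meet $\operatorname{supp}\vartheta$ are comparable to translates of $U_{\tau'}$. Indeed, \eqref{eq:freeze} and its $H$-derivative express the $\tau'$-coordinates through the linear forms defining $U_{\tau'}$, with errors $O(L^{-3})$. So summing $\|v_{\tau'}\|_{U_{\tau'}}^4$ over $\vartheta$, $\tau$ and $\tau'$ of side $\sigma$, and undoing the scaling, gives $O(\M(Kr,s\sigma))$.
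\item[(F2)] If $\mu=1$, then $v=\sum v_{\tau'}$ is a $K$-decomposition up to negligible errors. Indeed, the $Y$-derivatives of $\vartheta ae^{i\Xi_d\mathcal R}$ of order $j$ are $O(L^{-2j})$, so its Fourier transform is negligible outside the ball of radius $1/L$.
\end{itemize}

\step{Step 3: Proof of (1).}
Let $e=n\alpha-\min\{k\alpha/2,1/p\}$, and let $\mathcal D(s)$ be the $\ell^p$ norm of the numbers $\|Tg_\tau\|_p$ over the cubes of side $s$. Take $r=(\la s^2)^{-1}$. By (F2) and Lemma \ref{lem:model} (1), we have $\mathcal D(s)\les L^e\mathcal D(sL^{-1/2})$ as long as $r,s\le L^{-10}$.

Start at $s=L^{-10}$ and iterate until $r>L^{-10}$. This takes $O(1/\delta)$ steps. Using the triangle inequality at both ends, we get $\|Tg\|_p\les L^C\la^e(\sum\|Tg_{\tau_0}\|_p^p)^{1/p}$. The kernel estimate of \cite{SSS} gives $\|Tg_{\tau_0}\|_p\lesssim\|g_{\tau_0}\|_p$. Each $g_{\tau_0}$ involves only directions $\omega$ in a cap of radius $O(\la^{-1/2})$, so $\sum\|g_{\tau_0}\|_p^p\lesssim\|g\|_{X_p}^p$. Since $\delta$ is arbitrary, (1) follows.

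\step{Step 4: A transport estimate.}
We claim that if $r,s\le L^{-10}$ and $K\le\min\{\mu,L\}$, then
\begin{equation}\label{eq:transport}
\M(r,s)\les K^{n-1}\max_{1/K\le\sigma\le1}\M(Kr,s\sigma).
\end{equation}
In the $Y$-variable, $Q(r,s)$ is a unit box. By (N3), we must estimate $\widehat{|v|^2}(\zeta)$ for $|\zeta|\lesssim1$.

Put $\Gamma(\Xi)=\Xi_d(H,1,q(H))$. By \eqref{eq:freeze}, \eqref{eq:R} and integration by parts in $Y$, a pair of frequencies $\Xi,\Xi'$ contributes negligibly unless
$$|\zeta-\Gamma(\Xi)+\Gamma(\Xi')|\le L^{-1}(1+|\Xi-\Xi'|).$$
This forces $|\Xi-\Xi'|\lesssim1$, and so $|H-H'|\lesssim1/K$. The second derivatives of $\Gamma$ are $O(1/\mu)$, so it also forces
\begin{equation}\label{eq:pi}
|\pi_\zeta(H)|\le C_0/K,\qquad\text{where }\pi_\zeta(H)=\zeta_{d+1}-\nabla q(H)\cdot\bar\zeta+q(H)\zeta_d.
\end{equation}

Fix $\zeta$. Subdivide the unit cube dyadically, and stop at a cube as soon as the oscillation of $\pi_\zeta$ on it is at most $C_1/K$. We take $C_1\ge4C_0$ so large that every stopping cube has side $\sigma\ge1/K$. Call a stopping cube $\tau'$ \emph{active} if \eqref{eq:pi} holds somewhere in $2\tau'$. Up to a negligible error,
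\begin{equation}\label{eq:active}
\widehat{|v|^2}(\zeta)=\sum_{\tau'\text{ active}}\widehat{v_{\tau'}\overline{w_{\tau'}}}(\zeta),
\end{equation}
where $w_{\tau'}$ is the sum of the $v_{\tau''}$ over the $O(1)$ cubes of the same side near $\tau'$.

There are $O(\sigma^{1-n})$ active cubes of side $\sigma$. To see this, let $\sigma<1$. The parent of an active cube $\tau'$ has oscillation larger than $4C_0/K$, so $5\tau'$ meets one of the two quadrics $\pi_\zeta=\pm2C_0/K$. The $O(\sigma)$-neighbourhood of a quadric has measure $O(\sigma)$ in a bounded set \cite{Won}, and the count follows.

Next, diagonalise $q$. At the centre $H$ of an active cube,
$$|\pi_\zeta(H)|+\sigma|\partial_1\pi_\zeta(H)|+\sigma^2|\partial_1^2\pi_\zeta|\lesssim1/K,$$
where $\partial_1\pi_\zeta(H)=-2q_1(\zeta_1-\zeta_dH_1)$ and $\partial_1^2\pi_\zeta=2q_1\zeta_d$. We also have the identity
$$Y\cdot\zeta=Y_{d+1}\pi_\zeta(H)+(\bar Y+Y_{d+1}\nabla q(H))\cdot(\bar\zeta-\zeta_dH)+(Y_d+\bar Y\cdot H+Y_{d+1}q(H))\zeta_d.$$
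Since $|q_1|\sim1$ and $|\zeta|\lesssim1$, it follows that $\zeta\in C(U'_{\tau'})^*$. Here $U'_{\tau'}$ is the part of $U_{\tau'}$ where the components $2,\dots,n$ of $\bar Y+Y_{d+1}\nabla q(H)$ are bounded by one.

Apply the Cauchy--Schwarz inequality to \eqref{eq:active}, integrate in $\zeta$, and use (N3) and (N1):
$$\int_{|\zeta|\lesssim1}\big|\widehat{|v|^2}\big|^2\les\sum_\sigma\sigma^{1-n}\sum_{\tau'}\|v_{\tau'}\|_{U'_{\tau'}}^2\|w_{\tau'}\|_{U'_{\tau'}}^2\lesssim\sum_\sigma\sigma^{1-n}(K\sigma)^{n-1}\sum_{\tau'}\|v_{\tau'}\|_{U_{\tau'}}^4.$$
The inner sums run over all cubes of side $\sigma$. By (F1), this proves \eqref{eq:transport}.

\step{Step 5: Proof of (2).}
Let $K_1\sim\la^{\delta^3}$ and $K_2\sim\la^{\delta^2}$ be powers of $4$, and put $F(r,s)=r^{n-1}\M(r,s)$. We claim that whenever $r,s\le L^{-10}$, there is a pair $(r',s')$ with $K_1\le r'/r\le L$, $s'\le s$ and $\la r's'^2\ge1$, such that
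\begin{equation}\label{eq:iterate}
F(r,s)\les(r'/r)^{C\delta}F(r',s').
\end{equation}
If $\mu\ge K_1$, this is \eqref{eq:transport} with $K=K_1$.

If $\mu<K_1$, we bound $\M(r,s)$ by $\sum\|Tg_\tau\|_4^4$ and run Step 2 with $r_0=r/\mu$, so that (F2) applies. For each $\tau$ and $\vartheta$ there are two possibilities. If $|q_j|\le1/K_2$ for all $j\ge2$, we use Lemma \ref{lem:model} (2) with $K=K_2$. Otherwise we use Lemma \ref{lem:model} (1) with $k=2$, $p=4$ and $K=L$, followed by (N2). By (F1),
$$F(r,s)\les K_1^{n-1}\Big(\max_{K_2^{-1/2}\le\sigma\le1}F(K_2r_0,s\sigma)+K_2^{C}F(Lr_0,sL^{-1/2})\Big).$$
This gives \eqref{eq:iterate}, because $K_1\sim K_2^\delta$ and $K_2\sim L^\delta$.

Start from $s=L^{-10}$ and $r=(\la s^2)^{-1}$. The triangle inequality, (F2) and (N2) give $\|Tg\|_4^4\lesssim L^C\la^{n-1}F(r,s)$. After $O(\delta^{-3})$ applications of \eqref{eq:iterate} we reach $r>L^{-10}$, with a total loss $\les\la^{C\delta}$. At that point $F(r,s)\lesssim L^C\M(1,s)$ by (N1). We conclude by \eqref{eq:terminal}, since $\delta$ is arbitrary.
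\end{proof}

\section{Short time estimates}\label{sec:short}

Theorem \ref{thm:main} (1) will follow by interpolation from three cases:
\begin{itemize}
\item[(I)] $n_1=1$ and $p\ge2+\frac4{3n_2}$, or $n_1\ge2$ and $p\ge2+\frac4{n_1-1}$;
\item[(II)] $n_1=2$ and $p=4$, so that $\beta_p=n_2/4$;
\item[(III)] $n_1=n_2=1$ and $p=8/3$, so that $\beta_p=0$.
\end{itemize}
In case (I) we have $\beta_p=n_2\alpha-\frac1{3p}$ if $n_1=1$, and $\beta_p=(d-1)\alpha-\frac1p$ if $n_1\ge2$. In cases (I) and (II),
\begin{equation}\label{eq:gammabeta}
\gamma_p\le\beta_p.
\end{equation}
For dyadic $r$ put $A_r=\{x:r\le\min\{1,|x'|+\la^{-1/3}\}<2r\}$.

\begin{prop}\label{prop:short}
Let $B$ be a cut-off and $u(t)=V(t)\chi(\sqrt G/\la)Bg$. There is an interval $I=[-c',c']$ such that the following hold, up to terms $O(\la^{-\infty})\|g\|_2$.
\begin{enumerate}
\item In case \textup{(I)}, $\|u\|_{L^p(\R^d\times I)}\les\la^{\beta_p}\|g\|_{X_p}$.
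\item In case \textup{(II)}, $\|u\|_{L^4(\R^d\times I)}\les\la^{n_2/4}\|g\|_\E$.
\item In case \textup{(III)}, $\|u\|_{L^4(A_r\times I)}\les r^{-1/2}\|g\|_\E$ and $\|u\|_{L^2(A_r\times I)}\lesssim r^{1/2}\|g\|_2$.
\end{enumerate}
\end{prop}

\begin{proof}
On $\{\ell\sim1\}$, the $\xi$-Hessian of $\ell^{1/2}$ has rank $d-1$ where $x'\ne0$, and rank $n_1-1$ where $x'=0$. By compactness, the FIO of Lemma \ref{lem:param} (1) has rank at least $n_1-1$. So Theorem \ref{thm:FIO} proves the proposition when $n_1\ge2$.

Let $n_1=1$. In the region $|x'|\ge c'$ the rank is $d-1=n_2$, and Theorem \ref{thm:FIO} applies again, in view of \eqref{eq:gammabeta}. It remains to treat $|x'|\le c'$.

\step{Step 1: Evolution in $x'$.}
For fixed $x'$, the spectrum of $u$ as a function of $(t,x'')\in\R^d$ lies in a set of $\zeta=(\zeta_0,\xi'')$ with $\zeta_0\sim\la$ and $|\xi''|\lesssim\la$. Moreover,
$$\partial_{x'}^2u+(D_t^2-x'^2|D''|^2)u=0.$$
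If $c'$ is small, this ordinary differential equation has no turning point in $|x'|\le c'$. By the WKB method, $u(x',\cdot)$ is a sum of four terms
$$e^{\pm iS(x',D)}a(x',D/\la)v,\qquad S(x',\zeta)=\int_0^{x'}\big(\zeta_0^2-y^2|\xi''|^2\big)^{1/2}dy.$$
Here $D=(D_t,D'')$, the amplitudes are bounded in $C_c^\infty$, and $v$ is $u|_{x'=0}$ or $\la^{-1}\partial_{x'}u|_{x'=0}$.

The kernels of these multipliers decay rapidly outside a ball of radius $O(c')$. We only need $|t|\le c'$, so for $c'\ll c$ we may multiply $v$ by a smooth function of $t$ supported in $[-c,c]$. By Lemma \ref{lem:param} (1), the map $g\mapsto v$ then has the form of a fixed-time FIO, with space variable $(t,x'')$ and phase $\phi|_{x'=0}$. This phase is nondegenerate for small $c$, since at $t=0$ its gradient in $(t,x'')$ is $(|\xi'|,\xi'')$. By Lemma \ref{lem:norms} (1), the map $g\mapsto v$ is bounded for the norms of $L^2$, $X_p$ and $\E$. Integration in $x'$ now gives the $L^2$ estimate in (3).

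\step{Step 2: Rescaling.}
On $A_r$ write $x'=r\sigma$. Then $S(x',\zeta)=x'\zeta_0+r^3\Phi_r(\sigma,\zeta)$, where $\Phi_r(0,\zeta)=0$ and
$$\partial_\sigma\Phi_r=-\frac{\sigma^2|\xi''|^2}{\zeta_0+(\zeta_0^2-r^2\sigma^2|\xi''|^2)^{1/2}}.$$
The term $x'\zeta_0$ is a translation in $t$ and can be dropped. Thus $\|u\|_{L^p(A_r\times I)}$ is controlled by $r^{1/p}\|T^rv\|_{L^p(d\sigma\,dt\,dx'')}$, where
$$T^rv=e^{\pm ir^3\Phi_r(\sigma,D)}a(r\sigma,D/\la)v.$$
A dilation of $(t,x'')$ by $r^3$ turns $T^r$ into an FIO at frequency $R=\la r^3$, with time variable $\sigma$, uniformly in $r$. If $R\gg1$, then $|\sigma|\sim1$, and the rank is $n_2=d-1$. If $R\sim1$, the conclusions of Theorem \ref{thm:FIO} hold trivially.

\step{Step 3: Case (I).}
Let $W_R$ be the analogue of $W$ with caps of radius $R^{-1/2}$. Theorem \ref{thm:FIO} (1) gives $\|T^rv\|_p\les R^{\gamma_p}\|W_RW^*Wv\|_p$. The operator $W_RW^*$ has norm $O(1)$ on $L^2$ and $O((\la/R)^{n_2/2})$ on $L^\infty$, hence $O(r^{-3n_2\alpha})$ on $L^p$. By \eqref{eq:gammabeta},
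$$\|u\|_{L^p(A_r\times I)}\les r^{1/p}(\la r^3)^{n_2\alpha-\frac1{3p}}\,r^{-3n_2\alpha}\|g\|_{X_p}=\la^{\beta_p}\|g\|_{X_p}.$$
There are $O(\log\la)$ values of $r$, so (1) follows.

\step{Step 4: Case (III).}
Now $d=2$. For each $\sigma'\in[0,1]$, the operator $T^re^{-ir^3\sigma'|D|}$ also rescales to an FIO of rank one. By Theorem \ref{thm:FIO} (2) and Lemma \ref{lem:norms} (3),
$$\|T^rv\|_4^4\les\|e^{ir^3\sigma'|D|}\tilde a(D/\la)v\|_4^4,$$
where $\tilde a\in C_c^\infty(\R^2\setminus\{0\})$ equals one on the frequency support of $a$. Average in $\sigma'$, enlarge the interval of integration, and apply Theorem \ref{thm:FIO} (2) at frequency $\la$:
$$\|T^rv\|_4^4\les r^{-3}\int_0^1\|e^{is|D|}\tilde a(D/\la)v\|_4^4\,ds\les r^{-3}\|v\|_\E^4.$$
Hence $\|u\|_{L^4(A_r\times I)}\les r^{1/4-3/4}\|g\|_\E$.
\end{proof}

\section{Long time estimates}\label{sec:long}

We begin with the constant coefficient propagator given by the function $\Omega$ in \eqref{eq:Omega}. Let $\mathbb T=\R/2\pi\mathbb Z$.

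\begin{lem}\label{lem:cylinder}
Let $N\ge1$ and $\la^{-1/2}\lesssim\sigma\lesssim1$. Let $b$ be a smooth function adapted to the part of a sector of aperture $\sigma$ in $\R^{1+n_2}$ where $k\sim|\xi''|\sim\la$. For functions $F$ on $\mathbb T\times\R^{n_2}$,
$$\Big(\frac1N\int_{-N}^N\|e^{it\Omega(D)}b(D)F\|_p^p\,dt\Big)^{1/p}\lesssim_\eps(N\la\sigma^2)^{\gamma_p+\eps}\|F\|_p.$$
If $n_2=1$ and $p\le4$, one can replace $\gamma_p$ by $0$.
\end{lem}

\begin{proof}
Consider first $F$ on $\R^{1+n_2}$. We may assume that $\sigma$ is small. On the sector write $\xi''=k(\eta_0+\sigma H)$. Then $\Omega$ is a linear function plus $k\sigma^2\Omega_\sigma(H)$, with $\Omega_\sigma$ uniformly smooth. The Hessian of $\Omega_\sigma$ is that of $|\eta|^{1/2}$ at $\eta_0+\sigma H$, which is nondegenerate.

The linear function is a translation. In the variables $t/N$ and $Nk\sigma^2(H,1)$, what remains is an FIO of rank $n_2$ at frequency $N\la\sigma^2$. Apply Theorem \ref{thm:FIO} and Lemma \ref{lem:norms} (3), and interpolate with $L^2$ for the last claim.

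For periodic $F(\theta,x'')$, apply this result to $h(\delta\theta)F$, multiply by $\delta^{1/p}$, and let $\delta\to0$.
\end{proof}

The link with $V(t)$ is the following consequence of the joint spectral theorem. Suppose that an operator $A$ commutes with translations in $x''$. Put $F(\theta,x'')=A\,\mathcal U(\theta)g(x',x'')$, with $x'$ fixed. For every smooth compactly supported $b$,
\begin{equation}\label{eq:transfer}
b(D_\theta,D'')F(\theta,x'')=A\,\mathcal U(\theta)\,b(\cN,D'')g(x',x'').
\end{equation}

For $w=(\theta,y)\in\R^{1+n_2}$ put $\mathcal U(w)=e^{i(\theta\cN+y\cdot D'')}$. The symbol of $(\cN,D'')$ is
$$\zeta(x,\xi)=\big(\ell(x',\xi)/|\xi''|,\ \xi''\big).$$
Let $\Sigma$ be the set of $\z=(x,\omega)$ with $\ell(x',\omega)\sim1$ and $|\omega''|\sim1$, with sufficiently generous constants. Let $\kappa_w$ be the contact transformation given by the time-one Hamiltonian flow of $-w\cdot\zeta$.

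The maps $\kappa_w$ form a group. They are periodic in $\theta$, and they act by translations in $y$. Hence they are uniformly Lipschitz for $\varrho$ on $\Sigma$. Since $\zeta$ is homogeneous in $\xi$, Euler's identity gives
\begin{equation}\label{eq:euler}
\varrho(\kappa_w\z,\z)\lesssim|w|+|w\cdot\zeta(\z)|^{1/2},\qquad\z\in\Sigma.
\end{equation}

\begin{lem}\label{lem:U}
Let $\eps>0$. The following hold up to negligible errors, uniformly in $w$ and $\z$.
\begin{enumerate}
\item For each of the norms of $X_p$ and $\E$, $\|\mathcal U(w)\Pi g\|\sim\|\Pi g\|\lesssim\|g\|$.
\item If $\z\notin\Sigma$, then $\Pi\varphi_\z=0$. If $\z\in\Sigma$, then $\mathcal U(w)\Pi\varphi_\z$ is supported in the projection of the ball of radius $\la^{\eps-1/2}$ about $\kappa_w\z$.
\item If $\z\in\Sigma$, the joint spectrum of $\Pi\varphi_\z$ for $(\cN,D'')$ lies in the sector of aperture $\la^{\eps-1/2}$ about $\zeta(\z)$.
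\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $y=0$ and $|\theta|\le\pi$. Choose $\tilde\Pi$ of the same form as $\Pi$, with $\tilde\Pi\Pi=\Pi$. On the range of $\Pi$ we have $\mathcal U(\pm\theta)=(\mathcal U(\pm\theta/j)\tilde\Pi)^j$, where $j\ge\pi/c$ is a fixed integer. Parts (1) and (2) follow from Lemma \ref{lem:param} (2), Lemma \ref{lem:norms} (1) and \eqref{eq:offdiag}.

For (3), let $\z=(x_0,\omega)$. The direction of $\xi''$ is localised by the definition of $\varphi_\z$. To localise $k/|\xi''|$, put $c_0=\ell(x_0',\omega)/|\omega''|^2$ and write
$$G-c_0|D''|^2=\Big(|D'|^2-\frac{|\omega'|^2}{|\omega''|^2}|D''|^2\Big)+(|x'|^2-|x_0'|^2)|D''|^2.$$
Each term on the right maps $\varphi_\z$ to $\la^{3/2}$ times a function with the same localisation and bounds. Thus $\|(G-c_0|D''|^2)^j\varphi_\z\|_2\lesssim_j\la^{3j/2}\|\varphi_\z\|_2$ for all $j$. In the joint spectral variables the operator on the left is $|\xi''|^2(k/|\xi''|-c_0)$. Chebyshev's inequality finishes the proof.
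\end{proof}

\begin{prop}\label{prop:long}
Fix $A\ge1$. Let $1\le N\le\la^A$, and let $f$ be supported in a set $E$ with $|E|\le\la^A$.
\begin{enumerate}
\item $\frac1N\int_{-N}^N\|V(t)\Pi f\|_{X_p}^p\,dt\les N^{p\gamma_p}\|f\|_p^p$ for $p>2$.
\item $\|V(t)\Pi f\|_\E\les N^{n_2/4}\|f\|_4$ for $|t|\le N$.
\item If $n_1=n_2=1$, then $\frac1N\int_{-N}^N\|V(t)\Pi f\|_\E^4\,dt\les\|f\|_4^4$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\|f\|_2\le\la^A\|f\|_p$, negligible errors can be omitted.

(1) By Lemma \ref{lem:U} (1), $\|V(t)\Pi f\|_{X_p}^p\lesssim\int_{\mathbb T}\|W\mathcal U(\theta)V(t)\Pi f\|_p^p\,d\theta$. Fix $(x',\omega)$ and put
$$F(\theta,x'')=W\mathcal U(\theta)\Pi f(x',x'',\omega).$$
By \eqref{eq:transfer}, the function in the integrand is $e^{it\Omega(D)}F$. By Lemma \ref{lem:U}, we may discard the points outside $\Sigma$, and insert a multiplier $b$ adapted to a sector of aperture $\la^{\eps-1/2}$ about $\zeta(x,\omega)$. This sector does not depend on $x''$. The error is $O(\la^{-\infty})\|f\|_2$ pointwise and $O(\|f\|_2)$ in $L^2$, so it is negligible in $L^p$.

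Apply Lemma \ref{lem:cylinder} and integrate in $(x',\omega)$. The left side of (1) is then
$$\les N^{p\gamma_p}\int_{\mathbb T}\|\mathcal U(\theta)\Pi f\|_{X_p}^p\,d\theta\lesssim N^{p\gamma_p}\|f\|_p^p.$$

(2) We apply Lemma \ref{lem:norms} (2) to $V(t)\Pi1_E$. Let $B$ be a ball of radius $s$. We may assume that it contains a point $\z_0\in\Sigma$. Split the region $k\sim|\xi''|\sim\la$ smoothly into sectors of aperture
$$\sigma=\max\{s/N,(N\la)^{-1/2}\},$$
with multipliers $b_\nu$ and unit axes $\zeta_\nu$. By Lemma \ref{lem:U} (3), for $\z\in B$ only the sectors within angle $O(\la^\eps s)$ of $\zeta(\z_0)$ contribute to $V(-t)\Pi\varphi_\z$. There are $O((\la^\eps s/\sigma)^{n_2})$ of them.

By Fourier inversion, $(e^{-it\Omega}b_\nu)(\cN,D'')=\int k_\nu(w)\,\mathcal U(w)\,dw$, with $\|k_\nu\|_1\le\la^C$. When the sector is rescaled to a unit cube, the nonlinear part of $t\Omega$ has derivatives $O(N\la\sigma^2)$, and $N\la\sigma^2\ge1$. So $k_\nu$ has $L^1$ norm $O(\la^{-\infty})$ outside a translate of
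$$\la^\eps\{w:|w|\le N\sigma,\ |w\cdot\zeta_\nu|\le N\sigma^2\}.$$
We have $N\sigma\ge s$ and $N\sigma^2\le s^2$. Hence this set is covered by $O(\la^{C\eps}(N\sigma/s)^{n_2})$ translates of
$$R=\{w:|w|\le s,\ |w\cdot\zeta(\z_0)|\le C\la^\eps s^2\}.$$
Altogether we need $O(\la^{C\eps}N^{n_2})$ translates $w_j+R$.

By \eqref{eq:euler} and the Lipschitz property, the points $\kappa_w\z$ with $w\in w_j+R$ and $\z\in B\cap\Sigma$ lie in a single ball of radius $O(\la^\eps s)$. By Lemma \ref{lem:U} (2), the functions $V(-t)\Pi\varphi_\z$, $\z\in B$, are therefore negligible outside a common set of measure $O(\la^{C\eps}N^{n_2}s^{d+1})$. This is the hypothesis of Lemma \ref{lem:norms} (2).

(3) By Lemma \ref{lem:U} (1) and Lemma \ref{lem:norms} (3), $\|V(t)\Pi f\|_\E\les\|\mathcal U(\theta)V(t)\Pi f\|_4$ for every $\theta$. Average in $\theta$ and $t$. For each $x'$, use \eqref{eq:transfer} and Lemma \ref{lem:cylinder} with $\sigma\sim1$. This gives
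$$\frac1N\int_{-N}^N\|V(t)\Pi f\|_\E^4\,dt\les\int_{\mathbb T}\|\mathcal U(\theta)\Pi f\|_4^4\,d\theta.$$
The FIO $\mathcal U(\theta)\tilde\Pi$ has rank one even at $x'=0$, because $\partial_{\xi'}^2(\ell/|\xi''|)=2/|\xi''|$. Split $\mathbb T$ into intervals of length at most $c$, and apply Theorem \ref{thm:FIO} (2) on each. The last integral is $\les\sup_\theta\|\mathcal U(\theta)\Pi f\|_\E^4\les\|f\|_4^4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} (1)}\label{sec:suff}

We shall prove that, for $\la,T>0$ with $T\la\ge1$,
\begin{equation}\label{eq:dyadic}
\Big(\frac1T\int_{-T}^T\|V(t)\chi(\sqrt G/\la)f\|_p^p\,dt\Big)^{1/p}\lesssim_\eps(T\la)^{\beta_p+\eps}\|f\|_p.
\end{equation}
This implies \eqref{eq:LS} by a dyadic decomposition and the Mihlin--H\"ormander theorem for $G$ \cite{MM}, which also takes care of the low frequencies.

By the dilations $(x',x'')\mapsto(\delta x',\delta^2x'')$, it suffices to prove \eqref{eq:dyadic} for one small fixed $T$. It holds trivially for $p=2$. The function $\beta_p$ is affine in $1/p$ for $p\ge4$ when $n_1=2$, and on each side of $p=8/3$ when $n_1=n_2=1$. By interpolation, we may therefore assume that we are in one of the cases (I)--(III).

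\step{Step 1: Localisation.}
The operator $G$ has finite propagation speed and Gaussian heat kernel bounds for its control distance, which is doubling \cite{RS}. Write $V(t)\chi(\sqrt G/\la)$ as a superposition of the operators $\cos(s\sqrt G)$. For $|t|\le1$, it follows in the usual way that the part of the kernel at control distance greater than $2$ has norm $O(\la^{-\infty})$ on $L^p$. So we may assume that $f$ is supported in a unit ball, and estimate the solution on the concentric ball of radius $3$. After a translation, the centre is $(a,0)$.

Suppose that $|a|$ is large. The substitution $(x',x'')\mapsto(a+x',|a|x'')$ turns $G$ into $G_a$. The balls become subsets of a fixed bounded set, near which $G_a$ is uniformly elliptic. Hence a cut-off $B$ can be inserted before $f$ with a negligible error. Lemma \ref{lem:param} (1) gives an FIO of rank $d-1$, and \eqref{eq:dyadic} follows from Theorem \ref{thm:FIO} and Lemma \ref{lem:norms} (3). In case (III) we interpolate between $L^2$ and $L^4$.

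From now on $|a|\lesssim1$, so that $f$ is supported in a fixed bounded set. Write
$$1=\chi_0(|D''|/\la)+\sum_{N=1,2,4,\dots}\chi_1\big(|D''|/(N\la)\big),$$
where $\chi_0$ is smooth, compactly supported and equal to one near zero. Since $G\ge|D''|$, only the terms with $N\lesssim\la$ contribute. There are $O(\log\la)$ of them, so it suffices to treat each separately.

\step{Step 2: The term $\chi_0$.}
The function $\chi_0(|D''|/\la)f$ has bounded support in $x'$ and in $\xi''/\la$. Since $\ell\ge|\xi'|^2$, we can again insert a cut-off $B$. Proposition \ref{prop:short} and Lemma \ref{lem:norms} (3) give the result in cases (I) and (II).

In case (III) they give the bound $r^{-1/2}$ in $L^4$ and the bound $r^{1/2}$ in $L^2$, on each set $A_r$. As $\frac38$ is the midpoint of $\frac14$ and $\frac12$, the bound in $L^{8/3}$ is $\les1$. We then sum over $r$.

\step{Step 3: The remaining terms.}
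Put $\Lambda=\la/N\gtrsim1$. After a dilation by $N$, we must show that
\begin{equation}\label{eq:goal}
\Big(\frac1N\int_{|t|\le TN}\|V(t)\Pi_\Lambda f\|_p^p\,dt\Big)^{1/p}\lesssim_\eps\la^{\beta_p+C\eps}\|f\|_p,
\end{equation}
for $f$ supported in a fixed set of measure $O(N^{n_1+2n_2})$.

Suppose first that $\Lambda\le\la^\eps$. By the Hermite expansion, the kernel of $\mathcal U(\theta)\tilde\Pi_\Lambda$ is a Schwartz function of $(x',y',x''-y'')$, with seminorms polynomial in $\Lambda$. So this operator has norm $O(\Lambda^C)$ on $L^p$. In particular,
$$\|V(t)\Pi_\Lambda f\|_p\lesssim\Lambda^C\|\mathcal U(\theta)V(t)\Pi_\Lambda f\|_p.$$
Average in $\theta$, and apply \eqref{eq:transfer} and Lemma \ref{lem:cylinder} with $\sigma\sim1$. The left side of \eqref{eq:goal} is $O(\Lambda^C\la^{\gamma_p+\eps}\|f\|_p)$, with $\gamma_p$ replaced by $0$ in case (III). By \eqref{eq:gammabeta}, this proves \eqref{eq:goal}.

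Now let $\Lambda>\la^\eps$. Then Proposition \ref{prop:long} applies at frequency $\Lambda$, with $A=C/\eps$. For small $T$,
$$\int_{|t|\le TN}\|V(t)\Pi_\Lambda f\|_p^p\,dt\lesssim\int_{-N}^N\int_I\|V(t)g_s\|_p^p\,dt\,ds,\qquad g_s=V(s)\Pi_\Lambda f.$$
By Lemma \ref{lem:param} (2), $g_s=\tilde\chi(\sqrt G/\Lambda)B_1g_s$ up to a negligible error, where $\tilde\chi=1$ on $\operatorname{supp}\chi$. We apply Proposition \ref{prop:short} to the inner integral, and the corresponding part of Proposition \ref{prop:long} to the outer one.
\begin{itemize}
\item In case (I) we obtain the bound $\Lambda^{\beta_p}N^{\gamma_p}\le\la^{\beta_p}$.
\item In case (II) we obtain the bound $\Lambda^{n_2/4}N^{n_2/4}=\la^{\beta_4}$.
\item In case (III) we restrict $x$ to $A_r$. We obtain the bound $r^{-1/2}$ in $L^4$. Since $\|g_s\|_2\lesssim\|f\|_2$, we also obtain the bound $r^{1/2}$ in $L^2$. We interpolate and sum over $r$ as in Step 2.
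\end{itemize}
This proves \eqref{eq:goal}, and with it Theorem \ref{thm:main} (1). \qed

\section{Proof of Theorem \ref{thm:main} (2)}\label{sec:nec}

Assume \eqref{eq:LS}. By the Mihlin--H\"ormander theorem,
\begin{equation}\label{eq:nec}
\|V(t)\tilde\chi(\sqrt G/\la)f\|_{L^p(\R^d\times[0,1])}\lesssim\la^\beta\|f\|_p
\end{equation}
for every $\tilde\chi\in C_c^\infty((0,\infty))$. We test this on waves that focus on $\{x'=0\}$ for a time $r$, where $\la^{-1}\le r\le1$.

Write $\xi'=(\xi_1,\xi_\perp)$, and let $c_0$ be small. Let $\widehat g\ge0$ be a smooth bump function of height one adapted to
$$\Theta=\big\{|\xi_1-\la|\le c_0\la,\ |\xi_\perp|\le c_0(\la/r)^{1/2},\ |\xi''|\le c_0\min\{\la,(\la/r^3)^{1/2}\}\big\}.$$
Put $u(t)=V(t)\chi(\sqrt G/\la)Bg$, where $\chi=1$ near $1$ and the symbol of $B$ equals one near $(0,e_1)$. By Lemma \ref{lem:param} (1), $u$ is given by an FIO up to a negligible error. Its phase solves
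$$\partial_t\phi=\big(|\partial_{x'}\phi|^2+|x'|^2|\xi''|^2\big)^{1/2},\qquad\phi|_{t=0}=x\cdot\xi.$$
Near $\xi=e_1$ we can therefore write $\phi=x\cdot\xi+t|\xi'|+|\xi''|^2\phi_1(x',t,\xi',\xi'')$, with $\phi_1$ smooth. Linearising the equation in $|\xi''|^2$, and rescaling it, we find
\begin{gather}
\phi_1(x',t,\xi',0)=\frac1{2|\xi'|}\int_0^t\Big|x'+s\frac{\xi'}{|\xi'|}\Big|^2ds,\label{eq:phi1}\\
\phi_1(rx',rt,\xi',\xi'')=r^3\phi_1(x',t,\xi',r\xi'').\label{eq:phi2}
\end{gather}

\step{Step 1: Size near the focus.}
By \eqref{eq:phi2}, $\phi=x\cdot\xi+t\xi_1+O(c_0^2)$ when $\xi\in\Theta$ and $|t|,|x'|\le cr$. Consider the set where $|t|\le c_1r$ and $x+te_1\in c_1\Theta^*$, with $c_1$ small. Here $\Theta^*$ is the box centred at the origin whose sides are reciprocal to those of $\Theta$. On this set $|x'|\le cr$ and the phase is small, so $|u|\gtrsim|\Theta|$. Hence
$$\|u\|_{L^p(\R^d\times[-c_1,c_1])}\gtrsim r^{1/p}|\Theta|^{1-1/p}.$$

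\step{Step 2: Size at an earlier time.}
Fix $t_0\in(c_1,c)$ and put $f=u(-t_0)$. By \eqref{eq:phi1}, the Hessian of $\phi(x,-t_0,\cdot)$ in $(\xi_\perp,\xi'')$ is negative definite at $\xi=e_1$, uniformly for bounded $x'$. If $c_0$ is small, this remains true on $\Theta/\la$.

The derivatives of order $j$ of $\widehat g(\la\,\cdot)$ are $O(\la^{j/2})$. So stationary phase in $d-1$ variables bounds the oscillatory integral for $f$ by $O(\la^{(d+1)/2})$. Since $\|f\|_2\lesssim|\Theta|^{1/2}$, we get
$$\|f\|_p\lesssim|\Theta|^{1/p}\la^{(d+1)\alpha}.$$

\step{Step 3: Conclusion.}
If $\tilde\chi=1$ on $\operatorname{supp}\chi$, then $V(t)\tilde\chi(\sqrt G/\la)f=u(t-t_0)$. So \eqref{eq:nec} implies
$$\la^\beta\gtrsim r^{1/p}|\Theta|^{2\alpha}\la^{-(d+1)\alpha}.$$
For $r=1$, $r=\la^{-1}$ and $r=\la^{-1/3}$, the measure $|\Theta|$ is comparable to $\la^{(d+1)/2}$, $\la^d$ and $\la^{1+n_2+2(n_1-1)/3}$ respectively. These choices give the three entries of \eqref{eq:beta}. Hence $\beta\ge\beta_p$. \qed

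\section{An application to pseudo-multipliers}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:pseudo}]
(1) Let $m_\la(x,\eta)=m(x,\eta)\chi(\eta/\la)$, $\la\ge1$, be the dyadic pieces of $m$. Let $\widehat{m_\la}$ denote the Fourier transform in $\eta$. As in \cite[Section 2.1]{BG},
$$m_\la(x,\sqrt G)f(x)=\frac1{2\pi}\int\widehat{m_\la}(x,t)\,V(t)\tilde\chi(\sqrt G/\la)f(x)\,dt.$$
Put $T_j=2^j\la^{-\rho}$. Split the integral into the regions $|t|\le T_0$ and $T_{j-1}<|t|\le T_j$ for $j\ge1$. By Plancherel's theorem, the $L^2(dt)$ norm of $\widehat{m_\la}(x,\cdot)$ on the $j$-th region is $O(2^{-jl}\la^{\sigma+1/2})$, for every $l$ and uniformly in $x$. By the Cauchy--Schwarz inequality, H\"older's inequality and \eqref{eq:dyadic},
$$\|m_\la(x,\sqrt G)f\|_p\lesssim\la^\sigma\sum_{j\ge0}2^{-jl}\big(2^j\la^{1-\rho}\big)^{\beta_p+\frac12+\eps}\|f\|_p.$$
For large $l$ and small $\eps$ this is summable in $j$ and $\la$.

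For the low frequencies, the term $m(x,0)\chi_0(\sqrt G)$ is bounded on $L^p$. For $\la<1$, the symbols $(m(x,\eta)-m(x,0))\chi(\eta/\la)$ have $\eta$-derivatives of order $l$ bounded by $C_l\la^{1-l}$. The same argument shows that the corresponding operators have norm $O(\la)$.

(2) Let $u=V(t)\chi(\sqrt G/\la)f$. We have
$$\sup_{0\le t\le1}|u|^p\lesssim\int_0^1\big(|u|^p+|u|^{p-1}|\partial_tu|\big)\,dt.$$
Applying \eqref{eq:dyadic} to $u$ and to $\la^{-1}\partial_tu$, we obtain $\|\sup_t|u|\|_p\les\la^{\beta_p+1/p}\|f\|_p$. This gives the positive result.

In the examples of Section \ref{sec:nec}, the projection to $\R^d$ of the set where $|u|\gtrsim|\Theta|$ has measure $\gtrsim\la r/|\Theta|$. So the lower bounds there improve by the factor $\la^{1/p}$, which gives the negative result.
\end{proof}

\end{document}
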